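\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\Ca}{\mathcal{C}a}
\newcommand{\Av}{\mathbf E}
\newcommand{\nE}{\overline{E}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp Energy Bounds]{Sharp Energy Bounds for Mappings of Quaternionic Projective Space and the Cayley Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
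We prove that the identity mapping of $\HH P^{N}$ minimizes $p$-energy in its homotopy class for $p \geq 8-\varepsilon$, where $\varepsilon>0$ is independent of $N$, and that the identity mapping of the Cayley plane does so for $p \geq 16-\varepsilon$. In both cases there is an interval of exponents for which the identity is stable but not minimizing. We also find the infimum of the $4$-energy in every homotopy class of mappings of $\HH P^{N}$, and of the $8$-energy in every homotopy class of mappings of the Cayley plane.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

\subsection*{Statement of Results:} This paper gives sharp lower bounds for the $p$-energy $E_{p}(F)=\int |dF|^{p}$ of mappings of the quaternionic projective spaces $\HH P^{N}$, $N \geq 2$, and of the Cayley plane $\Ca P^{2}$. These spaces will always carry the canonical metric $g_{0}$ whose sectional curvatures lie between $1$ and $4$.

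In \cite{Ho21}, Hoisington proved sharp lower bounds of this kind for $\R P^{n}$ and $\C P^{N}$, and a strict lower bound for $\HH P^{N}$. He asked for optimal bounds for $\HH P^{N}$ and $\Ca P^{2}$, and for the exponents at which their identity mappings minimize $p$-energy in their homotopy classes. To our knowledge, minimality has been known only when $p$ is at least the dimension, that is, for $p \geq 4N$ and $p \geq 16$ respectively, where it follows by comparing energy with volume. Our first theorem removes the dependence on $N$ and goes below the dimension in every case:

\begin{theorem}
\label{main_thm}
There is an absolute constant $\varepsilon>0$ for which the following hold.
\begin{enumerate}
\item Let $N,N' \geq 2$, and let $F:\HH P^{N} \rightarrow \HH P^{N'}$ be a Lipschitz mapping which acts on $H_{4}$ as multiplication by $m$. Then for all $p \geq 8-\varepsilon$,
\begin{equation}
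\label{main_eqn}
E_{p}(F) \geq |m|^{\frac{p}{4}} E_{p}(\Id_{\HH P^{N}}).
\end{equation}
\item Let $F:\Ca P^{2} \rightarrow \Ca P^{2}$ be a Lipschitz mapping which acts on $H_{8}$ as multiplication by $m$. Then $E_{p}(F) \geq |m|^{\frac{p}{8}} E_{p}(\Id_{\Ca P^{2}})$ for all $p \geq 16-\varepsilon$.
\end{enumerate}
For these exponents, the identity mappings of $\HH P^{N}$ and $\Ca P^{2}$ minimize $p$-energy in their homotopy classes, and every minimizer in these classes is an isometry.
\end{theorem}

The results of Wei \cite{We}, as recorded in \cite{Ho21}, show that the identity is a stable critical point of $E_{p}$ exactly when $p \geq 6-\frac{4}{N+1}$ for $\HH P^{N}$, and exactly when $p \geq 10$ for $\Ca P^{2}$. Minimality begins strictly later:

\begin{theorem}
\label{threshold_thm}
For $X=\HH P^{N}$, $N \geq 2$, and for $X=\Ca P^{2}$, there is a number $p_{c}(X)$ such that the identity of $X$ minimizes $p$-energy in its homotopy class if and only if $p \geq p_{c}(X)$. It satisfies
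\begin{equation*}
6-\frac{4}{N+1} < 6-\frac{4N-2}{(2N+1)(N-1)} < p_{c}(\HH P^{N}) \leq 8-\varepsilon, \qquad 11.8 < p_{c}(\Ca P^{2}) \leq 16-\varepsilon.
\end{equation*}
\end{theorem}

We do not determine $p_{c}$, and we do not compute $\varepsilon$, which our proof makes small. In particular, the possibility raised in \cite{Ho21} that the identity of $\HH P^{N}$ is minimizing for all $p \geq 6$ remains open for $6 \leq p<8-\varepsilon$.

We turn to mappings with arbitrary targets. Write $\K P^{N}$ for either $\HH P^{N}$ or $\Ca P^{2}$, and let $d=4$ or $8$ be the dimension of a projective line $\K P^{1} \cong S^{d}$. By White's work \cite{Wh}, the infimum of $E_{p}$ is $0$ in every homotopy class when $p<d$. At the first exponent where it can be positive, we find it exactly:

\begin{theorem}
\label{infimum_thm}
Let $\Phi$ be a homotopy class of Lipschitz mappings from $\K P^{N}$ to a Riemannian manifold $(M,g)$, and let $\varphi$ be the homotopy class of their restrictions to $\K P^{1}$. Then
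\begin{equation}
\label{infimum_eqn}
\inf_{F \in \Phi} E_{d}(F) = \Vol(\K P^{N-1}) \inf_{f \in \varphi} E_{d}(f).
\end{equation}
\end{theorem}

Here $\Vol(\HH P^{N-1})=\frac{\pi^{2N-2}}{(2N-1)!}$ and $\Vol(\Ca P^{1})=\frac{\pi^{4}}{840}$. As a consequence, we obtain the optimal form of the $4$-energy bound in \cite{Ho21}:

\begin{corollary}
\label{constant_cor}
Let $F:\K P^{N} \rightarrow (M,g)$ be a Lipschitz mapping to a closed Riemannian manifold, and let $B^{\star}$ be the least mass of an integral current in the homology class of $F_{*}(\K P^{1})$. Then $E_{d}(F) \geq d^{\frac{d}{2}} \Vol(\K P^{N-1}) B^{\star}$, and the constant cannot be improved. For $\HH P^{N}$ and all $p \geq 4$,
\begin{equation}
\label{constant_eqn}
E_{p}(F) \geq \frac{\pi^{2N}}{(2N+1)!} \left( \frac{32N(2N+1)}{\pi^{2}} B^{\star} \right)^{\frac{p}{4}}.
\end{equation}
\end{corollary}

The constant multiplying $B^{\star}$ in (\ref{constant_eqn}) is $2-\frac{1}{N}$ times the constant $K_{N}$ of \cite{Ho21}. We do not claim that it is optimal for $p>4$. For $p \geq 8$, there is a sharp bound in terms of projective planes:

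\begin{theorem}
\label{plane_thm}
Let $F:\HH P^{N} \rightarrow (M,g)$, $N \geq 2$, be a Lipschitz mapping to a Riemannian manifold, and let $V^{\star}$ be the infimum of the volumes of Lipschitz mappings homotopic to $F|_{\HH P^{2}}$. Then for all $p \geq 8$,
\begin{equation}
\label{plane_eqn}
E_{p}(F) \geq \frac{\pi^{2N}}{(2N+1)!} (4N)^{\frac{p}{2}} \left( \frac{120}{\pi^{4}} V^{\star} \right)^{\frac{p}{8}}.
\end{equation}
The identity mapping gives equality. If equality holds for some $p>8$, then $F^{*}g$ is almost everywhere a constant multiple of $g_{0}$.
\end{theorem}

Finally, the characterization of equality for the $1$-energy of mappings of $\R P^{n}$ in \cite{Ho21,Ho23} assumes that the mapping is a smooth immersion. We remove this hypothesis in Proposition \ref{rpn_prop}.

\subsection*{Calibrations and Earlier Work:} The method of averaging energy over projective subspaces is due to Croke \cite{Cr}. Hoisington \cite{Ho23} showed that for the $2$-energy of mappings of $\C P^{N}$ it gives the exact infimum in each homotopy class, and he gave two-sided estimates for $\R P^{n}$ in \cite{Ho24}. Theorem \ref{infimum_thm} is the counterpart of the result in \cite{Ho23}. Its upper bound uses a deformation toward a subspace, as in \cite{Ho24}. Coron and Gulliver \cite{CG} used a related averaging, over projections, to study cones over the Hopf fibrations.

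Hattori \cite{Ha} used the Kraines $4$-form as a calibration to show that the identity of a closed quaternionic K\"ahler manifold minimizes the integral of the sum of the fourth powers of the singular values of $dF$. That functional is different from $E_{4}$. Our treatment of $E_{8}$ rests on the square of the Kraines form and on Lemma \ref{plane_lemma}, which says that among linear maps of a given norm, homotheties have the greatest mean Jacobian on quaternionic $2$-planes. The corresponding statement for quaternionic lines is false. The lemma also applies to all quaternionic K\"ahler manifolds; see Corollary \ref{qk_cor}.

For $p<8$, the volume of the image of $\HH P^{2}$ is not controlled by the $p$-energy. To reach these exponents we use the Beurling--Ahlfors operator on forms of middle degree, which was introduced by Donaldson and Sullivan \cite{DS} and Iwaniec and Martin \cite{IM}. The idea of perturbing an $L^{2}$ identity to reach exponents slightly below the natural one comes from that theory; see also \cite{IS}. Here it must be done without any loss in the constant.

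\subsection*{Outline and Notation:} Section \ref{energies} contains the averaging formula and the deformation which we will need. Section \ref{lines} proves Theorem \ref{infimum_thm} and Corollary \ref{constant_cor}, and Section \ref{planes} proves Theorem \ref{plane_thm}. Theorems \ref{main_thm} and \ref{threshold_thm} are proven in Section \ref{identity}, and Section \ref{reals} treats $\R P^{n}$.

We write $\fint$ for the mean value over a closed Riemannian manifold and $\Av$ for expectation. Random subspaces and unit vectors have the invariant probability distribution. We use the volumes $\Vol(\HH P^{N})=\frac{\pi^{2N}}{(2N+1)!}$ and $\Vol(\Ca P^{2})=\frac{6\pi^{8}}{11!}$, and refer to \cite{Bes} for the basic geometry of these spaces.

\section{Energy Functionals of Mappings}
\label{energies}

For a linear map $A$ from an $n$-dimensional Euclidean space to another Euclidean space, let $|A|$ be its Hilbert--Schmidt norm and put
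\begin{equation*}
e(A)=\frac{|A|^{2}}{n}, \qquad \Jac(A)=\sqrt{\det(A^{T}A)}.
\end{equation*}
The arithmetic-geometric mean inequality gives
\begin{equation}
\label{amgm}
\Jac(A) \leq e(A)^{\frac{n}{2}},
\end{equation}
with equality exactly when $A$ is a multiple of an isometric embedding. For a Lipschitz mapping $F$ of a closed Riemannian manifold $X$, the volume of $F$ is $\int_{X}\Jac(dF)$, and its normalized $p$-energy is
\begin{equation*}
\nE_{p}(F)=\fint_{X} e(dF)^{\frac{p}{2}} = \frac{E_{p}(F)}{E_{p}(\Id_{X})}.
\end{equation*}
By H\"older's inequality,
\begin{equation}
\label{holder}
\nE_{p}(F)^{\frac{1}{p}} \leq \nE_{p'}(F)^{\frac{1}{p'}} \quad \text{for } p<p',
\end{equation}
with equality only if $e(dF)$ is constant almost everywhere. Mollification shows that $F$ is a uniform limit of smooth, uniformly Lipschitz mappings whose differentials converge to $dF$ almost everywhere. Infima of $E_{p}$ in a homotopy class can therefore be computed with smooth mappings.

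Let $X=\K P^{N}$ and $1 \leq k \leq N$. The identity component of the isometry group acts transitively on the pairs $(x,Q)$, where $Q \subseteq X$ is a linearly embedded $\K P^{k}$ and $x \in Q$. In particular, the restrictions $F|_{Q}$ are all homotopic when the subspaces $Q$ are identified by such isometries. Computing the invariant probability measure on the space of pairs in two ways gives:

\begin{lemma}
\label{averaging_lemma}
Let $F$ be a Lipschitz mapping of $X$, and let $G$ be a continuous function of a linear map which is invariant under isometries of its source and target. Then
\begin{equation*}
\Av_{Q} \fint_{Q} G\big(d(F|_{Q})\big) = \fint_{X} \Av_{V}\, G\big(dF_{x}|_{V}\big),
\end{equation*}
where $V$ ranges over the tangent spaces at $x$ of the subspaces $Q$ through $x$.
\end{lemma}

Here we use that, for almost every $Q$, the mapping $F$ is differentiable at almost every point of $Q$. Our upper bounds will come from the following deformation:

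\begin{lemma}
\label{deformation_lemma}
Let $P \subseteq X$ be a linearly embedded $\K P^{k}$, $1 \leq k<N$, and put $a=\frac{d(k+1)}{2}$, $b=\frac{d(N+1)}{2}$. There are Lipschitz mappings $D_{t}:X \rightarrow X$, $0<t \leq 1$, homotopic to the identity, such that for every smooth mapping $F$ of $X$ and every $0<q<a$,
\begin{equation}
\label{deformation_eqn}
\lim_{t \rightarrow 0} \nE_{2q}(F \circ D_{t}) = R_{k}(q)\, \nE_{2q}(F|_{P}), \qquad R_{k}(q)=\left(\frac{k}{N}\right)^{q} \frac{\Gamma(a-q)\Gamma(b)}{\Gamma(a)\Gamma(b-q)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be the distance from $P$. The set $P'=\{\rho=\frac{\pi}{2}\}$ is a linearly embedded $\K P^{N-k-1}$, and the normal exponential map of $P$ is a diffeomorphism from the open disk bundle of radius $\frac{\pi}{2}$ onto $X \setminus P'$. Let $D_{t}$ fix $P'$ and move every other point along its normal geodesic to the distance $\rho_{t}$ with $\tan \rho_{t}=t \tan \rho$. This defines an isotopy with $D_{1}=\Id$. On $X \setminus P'$, it converges smoothly on compact sets to the nearest point projection $\Pi$ onto $P$ as $t \rightarrow 0$.

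Along a normal geodesic, the differential of the exponential map is given by mutually orthogonal Jacobi fields. There are $dk$ of length $\cos \rho$, which start tangent to $P$, together with $d(N-k-1)$ of length $\sin \rho$ and $d-1$ of length $\sin \rho \cos \rho$. Put $\nu=\cos^{2}\rho+t^{2}\sin^{2}\rho$. In these three sets of directions $D_{t}$ stretches lengths by $\nu^{-1/2}$, $t\nu^{-1/2}$ and $t\nu^{-1}$, and in the radial direction by $t\nu^{-1}$. Since $\nu \geq t^{2}$, all of these factors are at most $\nu^{-1/2} \leq \min(t^{-1},\sec \rho)$. In particular $D_{t}$ is Lipschitz.

The same Jacobi fields show that, for the normalized volume of $X$, the point $\Pi(x)$ is uniformly distributed on $P$ and is independent of $s=\cos^{2}\rho$, which has the beta distribution with parameters $(a,b-a)$. They also show that
\begin{equation*}
e\big(d(F \circ \Pi)\big) = \frac{k}{Ns}\, e\big(d(F|_{P})\big) \circ \Pi.
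\end{equation*}
For $q<a$, the function $s^{-q}$ is integrable, with mean $\frac{\Gamma(a-q)\Gamma(b)}{\Gamma(a)\Gamma(b-q)}$. The lemma follows by dominated convergence.
\end{proof}

\section{Projective Lines}
\label{lines}

We will prove Theorem \ref{infimum_thm} by showing that the loss in averaging over lines is exactly the gain from the deformation in Lemma \ref{deformation_lemma}. Let $c_{\K}=\frac{3N}{2N+1}$ for $\HH P^{N}$ and $c_{\K}=\frac{56}{33}$ for $\Ca P^{2}$.

\begin{lemma}
\label{line_lemma}
Let $A$ be a linear map from $T_{x}\K P^{N}$ to a Euclidean space, and let $\Lambda$ be the tangent space of a random line through $x$. Then $\Av\, e(A|_{\Lambda})^{\frac{d}{2}} \leq c_{\K}\, e(A)^{\frac{d}{2}}$.
\end{lemma}

\begin{proof}
We may assume $e(A)=1$. Let $v_{i}$ be an orthonormal basis of eigenvectors of $A^{T}A$, with eigenvalues $dNw_{i}$, so that $w_{i} \geq 0$ and $\sum w_{i}=1$. Let $t_{i}$ be the squared length of the projection of $v_{i}$ to $\Lambda$. Then $e(A|_{\Lambda})=N\sum w_{i}t_{i}$. The isotropy group is transitive on unit vectors, so each $t_{i}$ is distributed as the squared length $t$ of the projection of a random unit vector in $\R^{dN}$ to $\R^{d}$. This is the beta distribution with parameters $(\frac{d}{2},\frac{d(N-1)}{2})$. By convexity, $\Av\, e(A|_{\Lambda})^{d/2} \leq N^{d/2}\,\Av\, t^{d/2}$. In the two cases, the right-hand side is
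\begin{equation*}
N^{2}\, \frac{2 \cdot 3}{2N(2N+1)}=\frac{3N}{2N+1}, \qquad 2^{4}\, \frac{4 \cdot 5 \cdot 6 \cdot 7}{8 \cdot 9 \cdot 10 \cdot 11}=\frac{56}{33}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{infimum_thm}]
For $F \in \Phi$, Lemmas \ref{averaging_lemma} and \ref{line_lemma} give
\begin{equation*}
\inf_{f \in \varphi} \nE_{d}(f) \leq \Av_{Q}\, \nE_{d}(F|_{Q}) \leq c_{\K} \nE_{d}(F),
\end{equation*}
where $Q$ is a random line. Conversely, by the homotopy extension property, each smooth $f \in \varphi$ is the restriction of a smooth $F \in \Phi$. Formula (\ref{deformation_eqn}) gives $R_{1}(\frac{d}{2})=c_{\K}^{-1}$ in both cases, so $\nE_{d}(F \circ D_{t}) \rightarrow c_{\K}^{-1}\nE_{d}(f)$. Therefore $\inf_{\Phi}\nE_{d}=c_{\K}^{-1}\inf_{\varphi}\nE_{d}$. This is (\ref{infimum_eqn}), because
\begin{equation*}
\frac{N^{d/2}\Vol(\K P^{N})}{c_{\K}\Vol(\K P^{1})}=\Vol(\K P^{N-1}). \qedhere
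\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{constant_cor}]
By (\ref{amgm}), each $f \in \varphi$ has $E_{d}(f) \geq d^{d/2}\int \Jac(df) \geq d^{d/2}B^{\star}$. With Theorem \ref{infimum_thm} this gives the bound for $E_{d}$, and (\ref{constant_eqn}) follows from (\ref{holder}). Projective lines minimize mass in their homology class \cite{Ber}. In the homotopy class of the identity we therefore have $B^{\star}=\Vol(\K P^{1})$ and $\inf_{\varphi}E_{d}=d^{d/2}B^{\star}$, so by Theorem \ref{infimum_thm} the bound for $E_{d}$ is the infimum in that class.
\end{proof}

\section{Quaternionic Projective Planes}
\label{planes}

This section contains the two pointwise estimates on which our results for $\HH P^{N}$ depend. We identify a tangent space of $\HH P^{N}$ with the right $\HH$-module $\HH^{N}$, and let $J_{1},J_{2},J_{3}$ be orthogonal complex structures generating the action of the scalars. The tangent spaces of the linearly embedded $\HH P^{2}$ are the quaternionic $2$-planes $V \subseteq \HH^{N}$.

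\begin{lemma}
\label{plane_lemma}
Let $A$ be a linear map from $\HH^{N}$, $N \geq 2$, to a Euclidean space, and let $V$ be a random quaternionic $2$-plane. There is a number $\kappa \in [0,1]$, depending on $A$, such that
\begin{equation}
\label{plane_lemma_eqn}
\Av \Jac(A|_{V}) \leq (1-\kappa)\, e(A)^{4}, \qquad \Av\, e(A|_{V})^{4} \leq (1+9\kappa)\, e(A)^{4}.
\end{equation}
In particular,
\begin{equation}
\label{combination_eqn}
\Av \left[ \tfrac{9}{10}\Jac(A|_{V})+\tfrac{1}{10}\, e(A|_{V})^{4} \right] \leq e(A)^{4}.
\end{equation}
If $\Av \Jac(A|_{V})=e(A)^{4}$, then $A$ is a multiple of an isometric embedding.
\end{lemma}

\begin{proof}
We may assume $e(A)=1$. Put $h=A^{T}A$ and $H=\frac{1}{4}(h+\sum_{a}J_{a}^{T}hJ_{a})$. Then $H$ is quaternionic linear and positive semidefinite, so after a quaternionic unitary change of basis $H=\mathrm{diag}(x_{1},\dots,x_{N})$, with $x_{i} \geq 0$ and $\sum x_{i}=N$. Define
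\begin{equation*}
\xi_{i}=\frac{x_{i}}{N}, \qquad \beta=\sum \xi_{i}^{2} \in \left[\tfrac{1}{N},1\right], \qquad \kappa=\frac{N\beta-1}{N-1}.
\end{equation*}
The restriction of the quadratic form $H$ to $V$ has two eigenvalues $\mu_{1},\mu_{2}$, each of real multiplicity $4$. It is the mean of four orthogonal conjugates of the restriction of $h$. Since $\det^{1/8}$ is concave on positive semidefinite forms on $\R^{8}$,
\begin{equation}
\label{mu_eqn}
\Jac(A|_{V}) \leq (\mu_{1}\mu_{2})^{2}, \qquad e(A|_{V})=\tfrac{1}{2}(\mu_{1}+\mu_{2}).
\end{equation}

We first compute $\Av(\mu_{1}\mu_{2})^{2}$. For a quaternionic Hermitian matrix $S=\left(\begin{smallmatrix} s & z \\ \bar{z} & t \end{smallmatrix}\right)$, let $\Delta(S)=st-|z|^{2}$. This is the product of the two eigenvalues of $S$, and $\Delta(T^{*}ST)=\Delta(T^{*}T)\Delta(S)$. Let $G$ be a quaternionic $N \times 2$ matrix whose real coordinates are independent centered Gaussians of variance $\frac{1}{2}$. The squared modulus of each entry then has the gamma distribution of shape $2$. By the Gram--Schmidt process $G=UT$, where $U$ is a uniformly distributed orthonormal $2$-frame, independent of the $2 \times 2$ matrix $T$. Taking $V$ to be the span of $U$, we obtain
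\begin{equation}
\label{ratio_eqn}
\Av(\mu_{1}\mu_{2})^{2}=\frac{Z(x_{1},\dots,x_{N})}{Z(1,\dots,1)}, \qquad \text{where } Z(x)=\Av\, \Delta(G^{*}HG)^{2}.
\end{equation}
Let $v_{1},\dots,v_{N}$ be the rows of $G$, so that $G^{*}HG=\sum x_{i}v_{i}^{*}v_{i}$. Because $\Delta$ is a quadratic form which vanishes on each $v_{i}^{*}v_{i}$,
\begin{equation*}
\Delta(G^{*}HG)=\sum_{i<j}x_{i}x_{j}\Delta_{ij}, \qquad \Delta_{ij}=\Delta(v_{i}^{*}v_{i}+v_{j}^{*}v_{j}).
\end{equation*}
Rotating $v_{i}$ to $(|v_{i}|,0)$ shows that $\Delta_{ij}$ is $|v_{i}|^{2}$ times the squared distance from $v_{j}$ to the quaternionic line spanned by $v_{i}$. Given $v_{i}$, these squared distances for $j \neq i$ are independent gamma variables of shape $2$, with first and second moments $2$ and $6$. The corresponding moments of $|v_{i}|^{2}$ are $4$ and $20$. For distinct indices it follows that
\begin{equation*}
\Av\, \Delta_{ij}^{2}=120, \qquad \Av\, \Delta_{ij}\Delta_{ik}=80, \qquad \Av\, \Delta_{ij}\Delta_{kl}=64.
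\end{equation*}
Let $\sum'$ denote a sum over ordered tuples of distinct indices, and let $s_{j}=\sum x_{i}^{j}$. Then
\begin{align*}
Z(x) &= 60\sum\nolimits' x_{i}^{2}x_{j}^{2}+80\sum\nolimits' x_{i}^{2}x_{j}x_{k}+16\sum\nolimits' x_{i}x_{j}x_{k}x_{l} \\
&= 60(s_{2}^{2}-s_{4})+80(s_{1}^{2}s_{2}-s_{2}^{2}-2s_{1}s_{3}+2s_{4}) \\
&\qquad +16(s_{1}^{4}-6s_{1}^{2}s_{2}+3s_{2}^{2}+8s_{1}s_{3}-6s_{4}) \\
&= 16s_{1}^{4}-16s_{1}^{2}s_{2}+28s_{2}^{2}-32s_{1}s_{3}+4s_{4}.
\end{align*}
The function $8\xi^{2}-\xi^{3}$ is convex on $[0,1]$. Jensen's inequality with the weights $\xi_{i}$ gives
\begin{equation*}
\frac{Z(x)}{4N^{4}} = 4-4\beta+7\beta^{2}-\sum \xi_{i}(8\xi_{i}^{2}-\xi_{i}^{3}) \leq 4-4\beta-\beta^{2}+\beta^{3}=(1-\beta)(4-\beta^{2}),
\end{equation*}
with equality at $x=(1,\dots,1)$, where $\beta=\frac{1}{N}$. Since $4-\beta^{2} \leq 4-N^{-2}$, the ratio in (\ref{ratio_eqn}) is at most $(1-\beta)/(1-\frac{1}{N})=1-\kappa$. With (\ref{mu_eqn}), this proves the first inequality in (\ref{plane_lemma_eqn}).

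For the second, note that $e(A|_{V})$ is the mean of $\langle Hu,u \rangle$ over the two columns $u$ of $U$. By convexity, $\Av\, e(A|_{V})^{4} \leq \Av(1+Y)^{4}$, where $Y=\sum y_{i}|u_{i}|^{2}$, $y_{i}=x_{i}-1$, and $u$ is a random unit vector. We have $\sum y_{i}=0$ and $\sigma:=\sum y_{i}^{2}=N(N-1)\kappa$. Let $w$ be a column of $G$ and take $u=w/|w|$. Then $Y$ is independent of $|w|$, and
\begin{equation*}
|w|^{2}Y=\sum y_{i}(|w_{i}|^{2}-2).
\end{equation*}
The second and fourth cumulants of $|w_{i}|^{2}$ are $2$ and $12$. The sum on the right therefore has mean $0$, second moment $2\sigma$, and fourth moment $12\sigma^{2}+12\sum y_{i}^{4} \leq 24\sigma^{2}$. As $\Av|w|^{2j} \geq (2N)^{j}$, we get $\Av\, Y=0$, $\Av\, Y^{2} \leq \frac{1}{2}\kappa$ and $\Av\, Y^{4} \leq \frac{3}{2}\kappa^{2}$. Now $(1+Y)^{4} \leq 1+4Y+8Y^{2}+3Y^{4}$, so $\Av(1+Y)^{4} \leq 1+4\kappa+\frac{9}{2}\kappa^{2} \leq 1+9\kappa$.

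Finally, if $\Av\Jac(A|_{V})=1$, then $\kappa=0$, so $H$ is the identity and $e(A|_{V})=1$ for all $V$. By (\ref{amgm}) and continuity, $A$ is then isometric on every $V$, and hence on $\HH^{N}$.
\end{proof}

Let $\omega_{1},\omega_{2},\omega_{3}$ be the K\"ahler forms of $J_{1},J_{2},J_{3}$. We normalize the Kraines form \cite{Kr} as
\begin{equation*}
\Omega=\frac{1}{\sqrt{120}}(\omega_{1}^{2}+\omega_{2}^{2}+\omega_{3}^{2}).
\end{equation*}
It defines a parallel form on $\HH P^{N}$, which restricts to the form of the same name on each linear subspace. For a unit vector $\tau \in \R^{3}$, the form $\omega_{\tau}=\sum \tau_{a}\omega_{a}$ is the K\"ahler form of an orthogonal complex structure. For random $\tau$ we have $\Av(\tau \cdot v)^{2}=\frac{1}{3}|v|^{2}$ and $\Av(\tau \cdot v)^{4}=\frac{1}{5}|v|^{4}$. Because $2$-forms commute, this gives
\begin{equation}
\label{kraines_eqn}
\Omega=\frac{3}{\sqrt{120}}\, \Av\, \omega_{\tau}^{2}, \qquad \Omega \wedge \Omega=\Av\, \frac{\omega_{\tau}^{4}}{4!}.
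\end{equation}
We orient $\HH^{2}$ by $\omega_{\tau}^{4}$. By (\ref{kraines_eqn}), on $\HH^{2}$ the form $\Omega$ is self-dual and has length $1$. For a form $\Theta$ of middle degree, we write $\Theta_{\pm}=\frac{1}{2}(\Theta \pm *\Theta)$. When the degree is even, $\Theta \wedge \Theta$ is $|\Theta_{+}|^{2}-|\Theta_{-}|^{2}$ times the volume form.

\begin{lemma}
\label{kraines_lemma}
Let $A:\HH^{2} \rightarrow \HH^{N'}$ be a real linear map and $\Theta=A^{*}\Omega$. Then
\begin{equation}
\label{wirtinger_eqn}
|\Theta_{+}|^{2}-|\Theta_{-}|^{2} \leq \Jac(A),
\end{equation}
\begin{equation}
\label{kraines_lemma_eqn}
|\Theta_{+}|^{2}-\tfrac{71}{72}|\Theta_{-}|^{2} \leq \tfrac{9}{10}\Jac(A)+\tfrac{1}{10}\, e(A)^{4}.
\end{equation}
\end{lemma}

\begin{proof}
Put $e=e(A)$ and $D=|\Theta_{+}|^{2}-|\Theta_{-}|^{2}$. For each $\tau$, there is an oriented orthonormal basis $f_{1},\dots,f_{8}$ in which $\alpha=A^{*}\omega_{\tau}$ is $\sum_{i=1}^{4}\lambda_{i}f^{2i-1} \wedge f^{2i}$. Its Pfaffian $\Pf(\alpha)=\lambda_{1}\lambda_{2}\lambda_{3}\lambda_{4}$ is at most $\Jac(A)$ by Wirtinger's inequality. By (\ref{kraines_eqn}), $D=\Av\Pf(\alpha)$, which proves (\ref{wirtinger_eqn}).

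We have $|\lambda_{i}| \leq \frac{1}{2}(|Af_{2i-1}|^{2}+|Af_{2i}|^{2})$, so $\sum|\lambda_{i}| \leq 4e$. Also,
\begin{equation*}
|(\alpha^{2})_{-}|^{2}=2\left[(\lambda_{1}\lambda_{2}-\lambda_{3}\lambda_{4})^{2}+(\lambda_{1}\lambda_{3}-\lambda_{2}\lambda_{4})^{2}+(\lambda_{1}\lambda_{4}-\lambda_{2}\lambda_{3})^{2}\right].
\end{equation*}
Write one of the three squares as $(u-v)^{2}$, so that $uv=\Pf(\alpha)$ and $\ell:=\frac{1}{2}(|u|^{1/2}+|v|^{1/2}) \leq e$. We claim that $(u-v)^{2} \leq 16(\ell^{4}-uv)$. If $uv \leq 0$, this follows from $|u|+|v| \leq 4\ell^{2}$. Otherwise, write $|u|=\ell^{2}(1+t)^{2}$ and $|v|=\ell^{2}(1-t)^{2}$ with $|t| \leq 1$. Then $(u-v)^{2}=16\ell^{4}t^{2}$ and $\ell^{4}-uv=\ell^{4}t^{2}(2-t^{2})$, which proves the claim.

Thus $|(\alpha^{2})_{-}|^{2} \leq 96(e^{4}-\Pf(\alpha))$, and by (\ref{kraines_eqn}),
\begin{equation*}
|\Theta_{-}|^{2} \leq \tfrac{9}{120}\, \Av|(\alpha^{2})_{-}|^{2} \leq \tfrac{36}{5}(e^{4}-D).
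\end{equation*}
Hence $D+\frac{1}{72}|\Theta_{-}|^{2} \leq \frac{9}{10}D+\frac{1}{10}e^{4}$, and (\ref{kraines_lemma_eqn}) follows from (\ref{wirtinger_eqn}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane_thm}]
Let $Q$ be a random linearly embedded $\HH P^{2}$. It has volume $\frac{\pi^{4}}{120}$, so Lemmas \ref{plane_lemma} and \ref{averaging_lemma} give
\begin{equation*}
\nE_{8}(F) \geq \fint_{\HH P^{N}} \Av_{V}\Jac(dF|_{V}) = \Av_{Q}\fint_{Q}\Jac\big(d(F|_{Q})\big) \geq \frac{120}{\pi^{4}}V^{\star}.
\end{equation*}
With (\ref{holder}), this is (\ref{plane_eqn}). By (\ref{wirtinger_eqn}), $\Omega \wedge \Omega$ calibrates $\HH P^{2}$, so for the identity $V^{\star}=\frac{\pi^{4}}{120}$ and equality holds. If equality holds for some $p>8$, then $e(dF)$ is constant and $\Av_{V}\Jac(dF|_{V})=e(dF)^{4}$ almost everywhere. The last statement of Lemma \ref{plane_lemma} completes the proof.
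\end{proof}

No bound in terms of $V^{\star}$ alone holds for $p<8$. For example, a degree one mapping $\HH P^{2} \rightarrow S^{8}$ has $V^{\star}>0$. It can be taken to be constant on $\HH P^{1}$, so by Lemma \ref{deformation_lemma} it is homotopic to mappings of arbitrarily small $p$-energy.

\begin{corollary}
\label{qk_cor}
The identity mapping of a closed quaternionic K\"ahler manifold of dimension $4N \geq 8$ minimizes $p$-energy in its homotopy class for all $p \geq 8$.
\end{corollary}

\begin{proof}
The $Sp(N)Sp(1)$-invariant $8$-forms on $\HH^{N}$ are the multiples of $\Omega^{2}=\Omega \wedge \Omega$, because $H^{8}(\HH P^{N};\R)$ is one-dimensional. As $\Omega^{2}$ takes the value $1$ on each quaternionic $2$-plane $V$, the mean of the unit $8$-vectors of these planes is dual to $\Omega^{2}/|\Omega^{2}|^{2}$. By (\ref{wirtinger_eqn}) and Lemma \ref{plane_lemma}, any Lipschitz self-mapping $F$ satisfies
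\begin{equation*}
\frac{\langle F^{*}\Omega^{2},\Omega^{2} \rangle}{|\Omega^{2}|^{2}} \leq \Av_{V}\Jac(dF|_{V}) \leq e(dF)^{4}.
\end{equation*}
Since $\Omega^{2}$ is parallel, the left-hand side has mean value $1$ when $F$ is homotopic to the identity. Thus $\nE_{8}(F) \geq 1$, and (\ref{holder}) applies.
\end{proof}

\section{The Identity Mapping}
\label{identity}

We will deduce Theorem \ref{main_thm} from an inequality for closed forms. Let $X$ be a closed oriented Riemannian manifold of dimension $2d$, with $d$ even. We call a $d$-form exact if it lies in the $L^{2}$ closure of the smooth exact forms. Suppose $\Omega$ is a smooth, closed, self-dual $d$-form with $|\Omega| \equiv 1$. If $\Theta-\Omega$ is exact, then $|\Theta_{+}|^{2}-|\Theta_{-}|^{2}$ has mean value $1$. The next result shows that a small increase in this integrand allows us to lower its order of growth without changing the constant.

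\begin{proposition}
\label{form_prop}
Let $X$ and $\Omega$ be as above, and let $0<c<1$. There is an exponent $r \in (1,2)$, depending only on $X$ and $c$, such that every bounded measurable $d$-form $\Theta$ for which $\Theta-\Omega$ is exact satisfies
\begin{equation}
\label{form_prop_eqn}
\fint_{X} \max\big\{|\Theta_{+}|^{2}-(1-c)|\Theta_{-}|^{2},\, 0\big\}^{\frac{r}{2}} \geq 1.
\end{equation}
\end{proposition}

Let $\mathcal{S}$ be the operator on $d$-forms which, in the Hodge decomposition, is $1$ on exact forms, $-1$ on coexact forms and $0$ on harmonic forms. Its norm on $L^{2}$ is at most $1$. It is bounded on $L^{s}$ for all $1<s<\infty$, because the Hodge projections of a closed manifold are bounded on these spaces \cite{Sc}. If $\eta$ is exact, then $*\eta$ is coexact, and so
\begin{equation}
\label{beurling_eqn}
\mathcal{S}\eta_{+}=\eta_{-}.
\end{equation}
For $0<\theta \leq \frac{1}{4}$, let $\psi_{\theta}(t)=\min(t^{2},t^{2-\theta})$.

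\begin{lemma}
\label{orlicz_lemma}
There is a constant $C$, depending only on $X$, such that for all $0<\theta \leq \frac{1}{4}$ and all bounded measurable $d$-forms $f$,
\begin{equation*}
\int_{X}\psi_{\theta}(|\mathcal{S}f|) \leq (1+C\theta)\int_{X}\psi_{\theta}(|f|).
\end{equation*}
\end{lemma}

\begin{proof}
For $\lambda \geq 1$, write $f=f_{1}+f_{2}$, where $f_{1}=f$ on $\{|f| \leq \lambda\}$ and $f_{1}=0$ elsewhere. Put $x=|\mathcal{S}f_{1}|$ and $y=|\mathcal{S}f_{2}|$. By Young's inequality,
\begin{equation*}
\min(|\mathcal{S}f|,\lambda)^{2} \leq x^{2}+2xy+\min(y,\lambda)^{2} \leq x^{2}+\tfrac{2}{3}\lambda^{-1}x^{3}+\tfrac{7}{3}\lambda^{\frac{1}{2}}y^{\frac{3}{2}}.
\end{equation*}
The bounds for $\mathcal{S}$ on $L^{2}$, $L^{3}$ and $L^{3/2}$ then give a constant $C_{1}$ with
\begin{equation}
\label{truncation_eqn}
\int_{X}\min(|\mathcal{S}f|,\lambda)^{2} \leq \int_{|f| \leq \lambda}|f|^{2}+C_{1}\int_{|f| \leq \lambda}\lambda^{-1}|f|^{3}+C_{1}\int_{|f|>\lambda}\lambda^{\frac{1}{2}}|f|^{\frac{3}{2}}.
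\end{equation}
Multiply by $\theta\lambda^{-1-\theta}$ and integrate over $\lambda \in [1,\infty)$. For $t \geq 0$ and $T=\max(1,t)$,
\begin{gather*}
\theta\int_{T}^{\infty}t^{2}\lambda^{-1-\theta}d\lambda=\psi_{\theta}(t), \\
\theta\int_{T}^{\infty}t^{3}\lambda^{-2-\theta}d\lambda \leq \theta\,\psi_{\theta}(t), \qquad \theta\int_{1}^{T}t^{\frac{3}{2}}\lambda^{-\frac{1}{2}-\theta}d\lambda \leq 4\theta\,\psi_{\theta}(t).
\end{gather*}
The first identity shows that the left-hand side of (\ref{truncation_eqn}) contributes at least $\int\psi_{\theta}(|\mathcal{S}f|)$. The three formulas together show that the right-hand side contributes at most $(1+5C_{1}\theta)\int\psi_{\theta}(|f|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{form_prop}]
Let $r=2-\theta$ and $\psi=\psi_{\theta}$, with $\theta \in (0,\frac{1}{4}]$ to be chosen. Write
\begin{equation*}
\eta=\Theta-\Omega, \qquad a=|\Omega+\eta_{+}|, \qquad b=|\eta_{-}|, \qquad W=\max\{a^{2}-(1-c)b^{2},0\},
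\end{equation*}
so that the integrand in (\ref{form_prop_eqn}) is $W^{r/2}$.

The function $|v|^{r}$ is convex, and away from the origin its Hessian is at least $r(r-1)|v|^{-\theta}$. On the segment from $\Omega$ to $\Omega+\eta_{+}$ we have $|v| \leq 2\max(1,|\eta_{+}|)$. Taylor's formula gives
\begin{equation*}
a^{r} \geq 1+r\langle \Omega,\eta_{+} \rangle+\gamma_{\theta}\,\psi(|\eta_{+}|), \qquad \gamma_{\theta}=2^{-1-\theta}r(r-1).
\end{equation*}
Since $\int\langle \Omega,\eta_{+} \rangle=\int \eta \wedge \Omega=0$, it follows that
\begin{equation}
\label{taylor_eqn}
\fint_{X}a^{r} \geq 1+\gamma_{\theta}\fint_{X}\psi(|\eta_{+}|).
\end{equation}

Let $\delta=\frac{1}{8}(1-\sqrt{1-c})$. We claim that, pointwise,
\begin{equation}
\label{pointwise_eqn}
a^{r}-W^{\frac{r}{2}} \leq \sqrt{1-c}\;\delta^{-\theta}\psi(b)+4\delta\,\psi(|\eta_{+}|).
\end{equation}
Where $a<\delta$, the left-hand side is at most $\delta$. There $|\eta_{+}| \geq \frac{1}{2}$, so $\psi(|\eta_{+}|) \geq \frac{1}{4}$ and (\ref{pointwise_eqn}) holds. Where $a \geq \delta$, we use $0 \leq a^{2}-W \leq (1-c)b^{2}$ in two ways. Subadditivity of $t^{r/2}$ gives
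\begin{equation*}
a^{r}-W^{\frac{r}{2}} \leq (a^{2}-W)^{\frac{r}{2}} \leq \sqrt{1-c}\;b^{r},
\end{equation*}
while the inequality $W^{r/2} \geq a^{-\theta}W$ gives
\begin{equation*}
a^{r}-W^{\frac{r}{2}} \leq a^{-\theta}(a^{2}-W) \leq (1-c)\,\delta^{-\theta}b^{2}.
\end{equation*}
The smaller of these two bounds is at most $\sqrt{1-c}\,\delta^{-\theta}\psi(b)$, which proves the claim.

By (\ref{beurling_eqn}) and Lemma \ref{orlicz_lemma}, $\fint\psi(b) \leq (1+C\theta)\fint\psi(|\eta_{+}|)$. Combining this with (\ref{taylor_eqn}) and (\ref{pointwise_eqn}),
\begin{equation*}
\fint_{X}W^{\frac{r}{2}} \geq 1+\left(\gamma_{\theta}-4\delta-\sqrt{1-c}\;\delta^{-\theta}(1+C\theta)\right)\fint_{X}\psi(|\eta_{+}|).
\end{equation*}
As $\theta \rightarrow 0$, the coefficient in parentheses tends to $\frac{1}{2}(1-\sqrt{1-c})>0$. We choose $\theta$ so small that it is positive.
\end{proof}

On $\Ca P^{2}$, the harmonic $8$-forms span a one-dimensional space and are invariant under the identity component of the isometry group. We may thus choose a harmonic $8$-form $\Omega$ and an orientation for which $|\Omega| \equiv 1$ and $*\Omega=\Omega$. The following takes the place of Lemma \ref{kraines_lemma}:

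\begin{lemma}
\label{cayley_lemma}
There is a constant $c \in (0,1)$ such that for every linear map $A$ between tangent spaces of $\Ca P^{2}$, the form $\Theta=A^{*}\Omega$ satisfies $|\Theta_{+}|^{2}-(1-c)|\Theta_{-}|^{2} \leq e(A)^{8}$.
\end{lemma}

\begin{proof}
We identify the two tangent spaces by an isometry preserving $\Omega$, and assume $e(A)=1$. Since $|\Theta_{+}|^{2}-|\Theta_{-}|^{2}=\det A$, it suffices to bound $|\Theta_{-}|^{2}$ by a constant times $1-\det A$. This is clear if $\det A<\frac{1}{2}$, because $\Theta$ is bounded. Otherwise, write $A=UP$ with $U \in SO(16)$ and $P$ positive definite, with eigenvalues $\sigma_{i}$. The form $U^{*}\Omega$ is self-dual, so $|\Theta_{-}| \leq |A^{*}\Omega-U^{*}\Omega|$, which is at most a constant times $|P-I|$. As $\sum\sigma_{i}^{2}=16$,
\begin{equation*}
|P-I|^{2}=\sum(\sigma_{i}-1)^{2} \leq \sum(\sigma_{i}^{2}-1-2\log\sigma_{i})=-2\log\det A \leq 4(1-\det A). \qedhere
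\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
We may assume $m \neq 0$. Let $r_{1}$ be the exponent given by Proposition \ref{form_prop} for $X=\HH P^{2}$ and $c=\frac{1}{72}$. It does not depend on $N$ or $N'$. Let $F:\HH P^{N} \rightarrow \HH P^{N'}$ be as in (1), and let $Q \subseteq \HH P^{N}$ be a linearly embedded $\HH P^{2}$. Smooth approximation of $F|_{Q}$ shows that $\frac{1}{m}(F|_{Q})^{*}\Omega-\Omega$ is exact. Put $G(A)=\frac{9}{10}\Jac(A)+\frac{1}{10}e(A)^{4}$. By Proposition \ref{form_prop} and (\ref{kraines_lemma_eqn}),
\begin{equation*}
\fint_{Q}G\big(d(F|_{Q})\big)^{\frac{r_{1}}{2}} \geq |m|^{r_{1}}.
\end{equation*}
We average over $Q$ and apply Lemma \ref{averaging_lemma}, the concavity of $t^{r_{1}/2}$, and (\ref{combination_eqn}):
\begin{equation*}
|m|^{r_{1}} \leq \fint_{\HH P^{N}}\big(\Av_{V}\,G(dF|_{V})\big)^{\frac{r_{1}}{2}} \leq \fint_{\HH P^{N}}e(dF)^{2r_{1}}=\nE_{4r_{1}}(F).
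\end{equation*}
By (\ref{holder}), inequality (\ref{main_eqn}) holds for all $p \geq 4r_{1}$.

For (2), let $r_{2}$ be the exponent given by Proposition \ref{form_prop} for $X=\Ca P^{2}$ and the constant in Lemma \ref{cayley_lemma}. Applying both results to $F^{*}\Omega$, rescaled by $\frac{1}{m}$, gives $\nE_{8r_{2}}(F) \geq |m|^{r_{2}}$. This proves the inequality in (2) for $p \geq 8r_{2}$. We fix $\varepsilon$ with $0<\varepsilon<\min(8-4r_{1},16-8r_{2})$.

Finally, suppose that $F$ is homotopic to the identity and that $\nE_{p}(F)=1$ for some $p$ in the stated range. We have shown that $\nE_{p_{0}}(F) \geq 1$ for some $p_{0}<p$, so equality holds in (\ref{holder}) and $e(dF)=1$ almost everywhere. Since $F$ has degree one, $\fint\Jac(dF) \geq 1$. By (\ref{amgm}), $dF$ is then an isometry almost everywhere. Thus $F$ is a surjective $1$-Lipschitz mapping of a compact metric space to itself, and any such mapping is an isometry \cite[Theorem 1.6.15]{BBI}.
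\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold_thm}]
The set of $p \geq 1$ for which the identity is minimizing is closed, because $\nE_{p}(F)$ is continuous in $p$ for each Lipschitz $F$. By (\ref{holder}) and Theorem \ref{main_thm}, it is a half-line $[p_{c},\infty)$ with the stated upper bounds on $p_{c}$. By Lemma \ref{deformation_lemma} with $F=\Id$, we have $p_{c}>2q$ whenever $R_{N-1}(q)<1$.

For $\HH P^{N}$, the function
\begin{equation*}
R(q):=R_{N-1}(q)=\left(1-\frac{1}{N}\right)^{q}\frac{2N(2N+1)}{(2N-q)(2N+1-q)}
\end{equation*}
is strictly convex on $(0,2N)$, since it is the $q$-th moment of a nonconstant positive random variable. Moreover,
\begin{equation*}
R(2)=1-\frac{1}{N(2N-1)}, \qquad R(3)=1+\frac{1}{N^{2}(2N-3)}.
\end{equation*}
For $t=\frac{2N-1}{(2N+1)(N-1)} \in (0,1)$ we find $tR(2)+(1-t)R(3)=1$. Hence $R(3-t)<1$ and $p_{c}>6-2t$. The inequality $2t<\frac{4}{N+1}$ is equivalent to $2N^{2}-3N-1>0$, which holds for $N \geq 2$.

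For $\Ca P^{2}$,
\begin{equation*}
R_{1}(q)=\frac{2^{-q} \cdot 7920}{(8-q)(9-q)(10-q)(11-q)}.
\end{equation*}
At $q=5.9$ the numerator is less than $134$ and the denominator is greater than $136$, so $p_{c}>11.8$.
\end{proof}

\begin{remark}
For $\HH P^{N}$ and $1 \leq k<N$, we have $R_{k}(3)=\frac{k^{2}(4N^{2}-1)}{N^{2}(4k^{2}-1)}>1$. The limiting projections in Lemma \ref{deformation_lemma} therefore all have greater $6$-energy than the identity. It would be interesting to know whether $p_{c}$ is the positive solution of $R_{N-1}(\frac{p}{2})=1$. This solution is less than $6$ for every $\HH P^{N}$. It is approximately $5.28$ for $\HH P^{2}$ and $11.89$ for $\Ca P^{2}$.
\end{remark}

\section{Real Projective Space}
\label{reals}

Let $\R P^{n}$, $n \geq 2$, have constant curvature $1$. For a Lipschitz mapping $F:\R P^{n} \rightarrow (M,g)$, let $L^{\star}$ be the infimum of the lengths of loops freely homotopic to the image of a projective line. In our normalization, the bound of Croke \cite{Cr} for $p=2$ and Hoisington \cite{Ho21,Ho23} for $p \geq 1$ is $\nE_{p}(F) \geq (L^{\star}/\pi)^{p}$. They show that equality for some $p>1$ forces $F$ to be a homothety onto a totally geodesic submanifold. This extends to $p=1$ with no further hypothesis:

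\begin{proposition}
\label{rpn_prop}
A nonconstant Lipschitz mapping $F:\R P^{n} \rightarrow (M,g)$ with $\nE_{1}(F)=L^{\star}/\pi$ is a homothety onto a totally geodesic submanifold.
\end{proposition}

\begin{proof}
Let $u$ be a random unit tangent vector at $x$ and $\gamma$ a random projective line. By the Cauchy--Schwarz inequality and the averaging formula,
\begin{equation*}
\nE_{1}(F) \geq \fint_{\R P^{n}}\Av_{u}|dF_{x}(u)|=\frac{1}{\pi}\,\Av_{\gamma}\,\mathrm{length}(F \circ \gamma) \geq \frac{L^{\star}}{\pi}.
\end{equation*}
Equality implies that, for almost every $x$, the length $|dF_{x}(u)|$ is a number $\lambda(x)$ independent of $u$. It also implies that the bounded function $\lambda-L^{\star}/\pi$ has integral zero over almost every line. Its convolution with any smooth function on $SO(n+1)$ is smooth and has integral zero over every line. By Funk's theorem, a smooth function on $\R P^{2}$ with this property vanishes \cite{He}. Applying this on each projective plane shows that all of the convolutions vanish. Hence $\lambda=L^{\star}/\pi$ almost everywhere, and equality holds for $p=2$.
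\end{proof}

\end{document}
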